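\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{ass}[thrm]{Assumption}
\newtheorem{xmpl}[thrm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*.,wide,labelindent=0pt}

\begin{document}
\title{Regularisation by scalar noise in the risk-averse optimal control of obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
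\maketitle

\begin{abstract}
Risk-averse optimal control of a random elliptic obstacle problem is in general nonsmooth and nonconvex. We prove that a single scalar random parameter, which has a bounded density and enters the load monotonically, removes the nonsmoothness of the variational inequality. At every control, strict complementarity holds almost surely, and the control-to-state map has a Lipschitz derivative as a map into $L^1$. The underlying estimate is sharp and uniform under penalisation. It follows that Bouligand and strong stationarity coincide for arbitrary convex risk measures and convex control constraints. For convex losses and risk measures such as CVaR, sample average approximations and the stochastic subgradient method have only strongly stationary cluster points. If the operator is symmetric, the objective is convex up to a quadratic form of finite rank $N$, and a globally $\varepsilon$-optimal control can be computed with $O(\varepsilon^{-2-N/2}\log(1/\varepsilon))$ obstacle solves. A lower bound of order $\varepsilon^{-(N-1)/2}$ holds for methods that access the control set through projections.
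\end{abstract}

\tableofcontents

\section*{Introduction}
The subject of this paper is the stochastic control problem
\begin{equation}\label{eq:P}
\min_{u\in U_{ad}} F(u):=\cR[\cJ(S(u))]+\varrho(u).
\end{equation}
The control $u$ is fixed before the scenario $\omega$ is observed, $\cJ$ is a random loss, $\cR$ is a convex risk measure and $\varrho$ is a control cost. The state $y=S(u)$ solves almost surely (a.s.) the variational inequality (VI)
\begin{equation}\label{eq:VI}
y(\omega)\le\psi(\omega),\qquad \ip{A(\omega)y(\omega)-f(\omega)-B(\omega)u}{y(\omega)-v}\le0\quad\forall v\le\psi(\omega).
\end{equation}

Problem \eqref{eq:P} was studied by Alphonse, Geiersbach, Hinterm\"uller and Surowiec \cite{AGHS}. The solution map has kinks wherever strict complementarity fails, and this leaves three basic questions.

The first is how to recognise a first-order optimal control. The deterministic benchmark is the strong stationarity system of Mignot and Puel \cite{Mig,MP}, which can already fail when the control is constrained \cite[Section 6]{Wac}. For \eqref{eq:P}, conditions of weak type were derived in \cite{AGHS}, and Alphonse \cite{Alp} recently completed them to an almost sure C-stationarity system. These conditions are necessary, but they do not exclude descent directions.

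The second is whether sampling methods converge. The path-following method of \cite{AGHS} comes without a convergence proof. The bundle method of \cite{HRUU} treats $\cR=\E$ and works with the full expectation.

The third is whether \eqref{eq:P} can be solved globally. The results we know of are deterministic, and either certify a given stationary point or require a special obstacle \cite{ADH,CW21}.

We answer all three questions under a hypothesis on the noise that most standard models of a random load satisfy. In its simplest form, it says that $f=f_0+\xi$, where the real random variable $\xi$ is independent of the remaining data and has a density bounded by $\rho$. The remaining data may be deterministic or arbitrarily distributed. For symmetric $A$ we prove that
\begin{equation}\label{eq:intro}
\E\,\|S(u+h)-S(u)-S'(u)h\|_{L^1(D)}\le\frac\rho2\,\E\ip{Bh}{A^{-1}Bh}\qquad\text{for all }u,h.
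\end{equation}
Thus averaging in \emph{one} direction smooths $S$ in \emph{all} directions of the infinite-dimensional control space, and the curvature that remains is compact. No regularity of the coefficients, the obstacle or the free boundary is needed. A version with the $L^2$ norm on the right holds without symmetry, and both versions hold for the penalised problems with the same constants. The consequences are as follows.
\begin{enumerate}
\item A control has no feasible descent direction if and only if it is strongly stationary, and the adjoint state is unique (Theorem \ref{thm:stat}).
\item Penalised sample average approximations and single-sample stochastic approximation have only strongly stationary cluster points. The step sizes do not depend on the penalty parameter, which may be zero (Theorems \ref{thm:saa} and \ref{thm:sgd}).
\item For symmetric $A$, the nonconvexity of $F$ has finite rank, and it disappears above an explicit noise level (Theorem \ref{thm:convex}). Global minimisation to accuracy $\varepsilon$ takes a number of obstacle solves that is polynomial in $1/\varepsilon$ (Theorem \ref{thm:global}).
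\end{enumerate}
The hypothesis cannot be dropped (Example \ref{ex:necessary}). It does not cover the two numerical tests in \cite{AGHS}, where the noise acts on only part of the domain.

Several earlier ideas are close to ours. The pointwise concavity of $S$ (convexity for a lower obstacle) was used by Christof and Wachsmuth \cite{CW23} to prove semismoothness, and its monotonicity was used in \cite{RU,RW} to describe generalised derivatives. Monotone families of obstacle problems underlie the generic regularity theory of \cite{Mon,FRS}. Almost sure differentiability under nondegenerate infinite-dimensional Gaussian noise follows from a general theorem on Lipschitz maps \cite{Phe}, which gives no second-order estimate. Randomised smoothing \cite{DBW} gives such estimates, but it perturbs every coordinate and its constants grow with the dimension. Smoothing a kink by integration in one monotone variable is known in quadrature \cite{GKS}. Our proof bounds the quantity to be averaged by a total derivative in the random parameter, in the spirit of Wegner's estimate \cite{Weg}. To our knowledge, \eqref{eq:intro} and its consequences are new. Once it is available, the algorithmic arguments follow Davis and Drusvyatskiy \cite{DD} and Vavasis \cite{Vav}.

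Section \ref{sec:prelim} contains the assumptions and examples of admissible noise. The central estimate is Theorem \ref{thm:avg} in Section \ref{sec:VI}. Section \ref{sec:stat} treats stationarity and convexity, Section \ref{sec:alg} treats algorithms, and Section \ref{sec:sharp} shows that the results are sharp. Open questions are collected in Section \ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and background material}
Let $D\subset\R^d$, $d\le4$, be a bounded Lipschitz domain, $H=L^2(D)$ and $V\in\{H^1(D),H^1_0(D)\}$. Then $V\hookrightarrow L^4(D)$ and $H\subset V^*$. We write $\ip\cdot\cdot$ for the pairing of $V^*$ and $V$, $\|\cdot\|_1$ for the norm of $L^1(D)$, $\one$ for the constant function, and $v=v^+-v^-$. For $\ell\in V^*$, $\ell\ge0$ means $\ip\ell v\ge0$ for all $v\ge0$.

We call $A\in\mathcal L(V,V^*)$ \emph{admissible} if, with fixed constants $C_a,C_b>0$,
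\[
\|A\|\le C_b,\qquad \ip{Av}v\ge C_a\|v\|_V^2,\qquad \ip{Av^+}{v^-}\le0\qquad\forall v\in V.
\]
The last condition holds for every second-order differential operator in divergence form. If $A$ is admissible, so is $A^*$. For $0\le c\in L^\infty(D)$, the operator $L=(A+c)^{-1}$ satisfies
\begin{equation}\label{eq:L}
0\le L\ell\le A^{-1}\ell\quad\text{if }\ell\ge0,\qquad\qquad 0\le\ip h{Lh}\le\ip h{A^{-1}h}\quad\text{if }A=A^*.
\end{equation}
Indeed, positivity follows by testing with $(L\ell)^-$, and $A^{-1}\ell-L\ell=A^{-1}(cL\ell)$. The second claim follows from $\ip h{Lh}=\max_v\{2\ip hv-\ip{(A+c)v}v\}$.

For $\ell\in V^*$, let $z=Z_0(\ell)$ solve the VI with zero obstacle: $z\le0$ and $\ip{Az-\ell}{z-v}\le0$ for all $v\le0$. For $\tau>0$, let $z=Z_\tau(\ell)$ solve
\[
Az+\tau^{-1}m_\tau(z)=\ell,\qquad m_\tau(r)=\int_0^r\min(1,s^+/\tau)\D s,
\]
which is the penalisation used in \cite{AGHS}. We rely on two known facts.
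\begin{enumerate}[label=(F\arabic*)]
\item Each $Z_\tau\colon V^*\to V$, $\tau\ge0$, is $C_a^{-1}$-Lipschitz with $Z_\tau(0)=0$, and $Z_\tau(\ell)$ is continuous in $\tau\in[0,\infty)$. For $\tau>0$, $Z_\tau$ is differentiable with derivative $(A+\tau^{-1}m_\tau'(z))^{-1}$. See \cite[Section 3.1]{AGHS}.
\item Let $z=Z_0(\ell)$ and $\zeta=\ell-Az$. Let $\mathcal T$ be the closure in $V$ of $\{v:v\le-sz\text{ for some }s\ge0\}$, and let $\cK(\ell)=\{v\in\mathcal T:\ip\zeta v=0\}$ be the \emph{critical cone}. By Mignot's theorem \cite{Mig}, the directional derivative $\delta=Z_0'(\ell;h)$ exists in $V$ for every $h\in V^*$ and is the solution of
\[\delta\in\cK(\ell),\qquad\ip{A\delta-h}{\delta-v}\le0\quad\forall v\in\cK(\ell).\]
\end{enumerate}
We say that \emph{strict complementarity} holds at $\ell$ if $\cK(\ell)$ is a linear subspace. Then $Z_0$ is G\^ateaux differentiable at $\ell$, and its derivative solves the Dirichlet problem on the inactive set; see \cite{RW} for the description in terms of capacity.

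For $\sigma>0$, a path $\ell\colon(0,1)\to V^*$ is called \emph{$\sigma$-increasing} if it is continuous at almost every point and
\[\ell(t')-\ell(t)\ge\sigma(t'-t)\one\qquad\text{whenever }t<t'.\]

\subsection{Standing assumptions}
The following hold throughout.
\begin{enumerate}
\item $U$ is a separable Hilbert space, identified with its dual, and $U_{ad}\subset U$ is non-empty, closed and convex.
\item $f\in L^2(\Omega;V^*)$ and $\psi\in L^2(\Omega;V)$. The operators $A$ and $B$ are uniformly measurable. Almost surely, $A(\omega)$ is admissible and $B(\omega)\colon U\to V^*$ is compact with norm at most $C_c$.
\item $\cJ(y)(\omega)=J(y(\omega),\omega)$, where $J$ is measurable in $\omega$ and continuously differentiable in $y\in V$. Moreover, $J(0,\cdot)\in L^1(\Omega)$ and $\|J_y(y,\omega)\|_{V^*}\le C_1(\omega)+C_2\|y\|_V$ with $C_1\in L^2(\Omega)$.
\item $\cR\colon L^1(\Omega)\to\R$ and $\varrho\colon U\to\R$ are convex and continuous, and $\varrho$ is G\^ateaux differentiable.
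\end{enumerate}
Put $\ell:=f-A\psi$ and $T_\tau(u):=\psi+Z_\tau(\ell+Bu)$, where $Z_\tau$ is formed with $A(\omega)$. Then $T_0=S$, and every $T_\tau$ maps $U$ into $L^2(\Omega;V)$ \cite[Sections 2.1 and 3.1]{AGHS}. We write $X_\tau(u):=\cJ(T_\tau(u))\in L^1(\Omega)$ and $\cK(u):=\cK(\ell+Bu)$.

The next two assumptions are also standing ones. The first is the hypothesis on the noise.
\begin{ass}\label{ass:noise}
$(\Omega,\mathcal F,\pP)$ is the completed product of a probability space $\Omega_0$ and the interval $(0,1)$ with Lebesgue measure. Writing $\omega=(\omega_0,t)$, the operators $A$ and $B$ depend only on $\omega_0$. For almost every $\omega_0$, the path $t\mapsto\ell(\omega_0,t)$ is $\sigma(\omega_0)$-increasing, where $\E[1/\sigma]<\infty$.
\end{ass}
\begin{ass}\label{ass:cases}
One of the following holds.
\begin{enumerate}[leftmargin=4em]
\item[\textup{(Sym)}] $A=A^*$ a.s. In this case we put $q_A(h):=\ip h{A^{-1}h}$.
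\item[\textup{(Gen)}] $\|B\|_{\mathcal L(U,H)}$ and $\|(A^*)^{-1}\one\|_{L^\infty(D)}$ are essentially bounded. In this case we put $q_A(h):=\int_Dh^2\,(A^*)^{-1}\one\D x$.
\end{enumerate}
\end{ass}
In either case a bounded, self-adjoint, nonnegative operator $Q$ on $U$ is defined by
\begin{equation}\label{eq:Q}
(Qh,h):=\E[\sigma^{-1}q_A(Bh)].
\end{equation}
In case (Sym), $Q$ is compact, because $h_n\rightharpoonup0$ implies $(Qh_n,h_n)\to0$ by dominated convergence.

\subsection{Examples}
Let $f_0$ be arbitrary, and let the noise introduced below be independent of $(A,B,\psi,f_0)$. The parameter $t$ is obtained from a scalar variable $\xi$ by the quantile transform.
\begin{enumerate}
\item \emph{One scalar parameter.} Let $f=f_0+\xi\varphi$, where $\varphi\in H$, $\varphi\ge\varphi_0>0$, and $\xi\in L^2(\Omega)$ has a density bounded by $\rho$. Then $\sigma=\varphi_0/\rho$. This covers series expansions with independent coefficients and one uniformly positive mode. It also covers an additive error in a distributed control.
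\item \emph{Gaussian loads.} Let $f=f_0+Y$, where $Y$ is a centred Gaussian field with continuous paths on $\overline D$ and covariance $k$. Suppose that no spatial average of $Y$ is deterministic, that is,
\[\varsigma^2:=\min_\mu\iint k\D\mu\D\mu>0,\]
with the minimum taken over probability measures on $\overline D$. This holds for every positive kernel, including the Mat\'ern and squared exponential ones. For a minimising $\mu$, the variable $\xi=\varsigma^{-1}\int Y\D\mu$ is standard normal. Varying $\mu$ towards a Dirac mass shows that $\varphi:=\E[\xi Y]\ge\varsigma$. As $Y_\perp:=Y-\xi\varphi$ is independent of $\xi$, we may take $\sigma=\sqrt{2\pi}\,\varsigma$.
\item \emph{Lognormal loads.} If $f=f_0+e^Y$ with $Y$ as in (ii), then $\partial_te^Y=\sqrt{2\pi}\,\varphi\, e^{Y_\perp+\xi\varphi+\xi^2/2}$. Hence we may take $\sigma=\sqrt{2\pi}\,\varsigma\exp(-\|Y_\perp\|_\infty-\|\varphi\|_\infty^2/2)$, and $\E[1/\sigma]<\infty$ by Fernique's theorem.
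\end{enumerate}

\section{Analysis of the VI along increasing loads}\label{sec:VI}
\subsection{An averaging inequality}
In this subsection $A$ is a fixed admissible operator. For $\tau\ge0$, define the remainder
\[R_\tau(\ell;h):=Z_\tau(\ell)+Z_\tau'(\ell;h)-Z_\tau(\ell+h).\]
\begin{thrm}[Averaging inequality]\label{thm:avg}
The remainder $R_\tau$ is nonnegative. If $\ell$ is a $\sigma$-increasing path, then for every $\tau\ge0$,
\begin{align}
\int_0^1\|R_\tau(\ell(t);h)\|_1\D t&\le\frac1{2\sigma}\int_Dh^2\,(A^*)^{-1}\one\D x&&\forall h\in H,\label{eq:avgGen}\\
\int_0^1\|R_\tau(\ell(t);h)\|_1\D t&\le\frac1{2\sigma}\ip h{A^{-1}h}&&\forall h\in V^*,\text{ if }A=A^*.\label{eq:avgSym}
\end{align}
Moreover, strict complementarity holds at $\ell(t)$ for almost every $t$.
\end{thrm}
\noindent We make two comments before the proof.
\begin{enumerate}
\item For a fixed $t$, the remainder $R_0(\ell(t);h)$ can be of first order in $h$. The quadratic bound comes entirely from the integration in $t$.
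\item The direction $h$ must not depend on $t$. In the control problem, this is exactly the requirement that $u$ be chosen before the scenario is known.
\end{enumerate}
\begin{proof}
Let $q(h)$ denote the quadratic form in \eqref{eq:avgGen} or \eqref{eq:avgSym}, according to the case. Until step 4, we take $h\in L^\infty(D)$ and work with the solution map $Z$ of $Az+\beta(z)=\ell$, where $\beta$ is a smooth convex penalty as in Lemma \ref{lem:smooth}. By that lemma, with $z=Z(\ell)$,
\begin{equation}\label{eq:second}
Z'(\ell)=L:=(A+\beta'(z))^{-1},\qquad Z''(\ell)[h,k]=-L\big[\beta''(z)\,(Lh)(Lk)\big].
\end{equation}
In particular, $-Z''(\ell)[h,h]\ge0$ by \eqref{eq:L}. In steps 1--3, the path $\ell$ is continuous and piecewise affine on an interval $[a,b]$, with $\dot\ell\ge\sigma\one$. We write $L_t=Z'(\ell(t))$. Then \eqref{eq:L} gives
\begin{equation}\label{eq:speed}
0\le\sigma L_t\one\le L_t\dot\ell .
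\end{equation}
\begin{steps}
\item \emph{Second derivatives in the general case.} For every rational $r$, positivity of $L_t$ gives
\[L_t(h^2)-2rL_th+r^2L_t\one=L_t[(h-r)^2]\ge0\quad\text{a.e. in }D.\]
Hence $(L_th)^2\le(L_t\one)\,L_t(h^2)$ a.e. Using $\beta''\ge0$, \eqref{eq:speed} and \eqref{eq:second}, we obtain
\[
-Z''(\ell(t))[h,h]\le\frac1\sigma L_t\big[\beta''(z)\,(L_t\dot\ell)\,L_t(h^2)\big]=-\frac1\sigma Z''(\ell(t))[\dot\ell,h^2]=-\frac1\sigma\frac{\mathrm d}{\mathrm dt}L_t(h^2).
\]
The integral of the last expression over $[a,b]$ is $\sigma^{-1}(L_a-L_b)(h^2)$, which is at most $\sigma^{-1}A^{-1}(h^2)$ by \eqref{eq:L}. Integrating over $D$ yields
\begin{equation}\label{eq:hess}
\int_a^b\|Z''(\ell(t))[h,h]\|_1\D t\le\frac{q(h)}\sigma .
\end{equation}

\item \emph{Second derivatives in the symmetric case.} Now $L_t$ is symmetric, so
\begin{align*}
\|Z''(\ell(t))[h,h]\|_1&=\int_D\beta''(z)\,(L_t\one)(L_th)^2\D x\le\frac1\sigma\int_D\beta''(z)\,(L_t\dot\ell)(L_th)^2\D x\\
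&=-\frac1\sigma\ip h{Z''(\ell(t))[\dot\ell,h]}=-\frac1\sigma\frac{\mathrm d}{\mathrm dt}\ip h{L_th}.
\end{align*}
Integrating and using the second part of \eqref{eq:L} gives \eqref{eq:hess} with $q(h)=\ip h{A^{-1}h}$.

\item \emph{Finite differences.} For $0<\theta<1$, put
\[\Delta_\theta(\ell;h):=\frac{Z(\ell+\theta h)-Z(\ell)}\theta-\big(Z(\ell+h)-Z(\ell)\big).\]
Taylor's formula gives
\[\Delta_\theta(\ell;h)=-\int_0^1k_\theta(s)\,Z''(\ell+sh)[h,h]\D s,\qquad k_\theta(s)=1-s-(1-s/\theta)^+.\]
Here $k_\theta\ge0$ and $\int_0^1k_\theta\le1/2$. Each shifted path $\ell(\cdot)+sh$ has the same derivative as $\ell$, so \eqref{eq:hess} applies to it. Thus $\Delta_\theta\ge0$ and
\begin{equation}\label{eq:fd}
\int_a^b\|\Delta_\theta(\ell(t);h)\|_1\D t\le\frac{q(h)}{2\sigma}.
\end{equation}

\item \emph{Passage to the limit.} The quantity $\Delta_\theta$ involves only values of $Z$. Therefore its sign and, by Fatou's lemma, the bound \eqref{eq:fd} survive each of the following limits.

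First, a general $\sigma$-increasing path is approximated on $[a,b]\subset(0,1)$ by its piecewise affine interpolants. These satisfy $\dot\ell\ge\sigma\one$ and converge at every point of continuity. We then let $a\downarrow0$ and $b\uparrow1$. Second, $Z$ is replaced by $Z_\tau$, using Lemma \ref{lem:smooth} for $\tau>0$ and then (F1) for $\tau=0$. Third, a general $h$ is approximated by bounded functions. We use truncations for \eqref{eq:avgGen}, which do not increase $q$, and density in $V^*$ for \eqref{eq:avgSym}.

Finally, $\Delta_\theta\to R_\tau$ in $V$ as $\theta\downarrow0$. This proves $R_\tau\ge0$, \eqref{eq:avgGen} and \eqref{eq:avgSym}.

\item \emph{Strict complementarity.} Let $\tau=0$ and $h\in L^\infty(D)$, so that $q(h)<\infty$. We apply \eqref{eq:fd} on $(0,1)$ with $\theta=1/2$, the path $\ell(\cdot)-\epsilon h$ and the direction $2\epsilon h$:
\[\int_0^1\|2Z_0(\ell(t))-Z_0(\ell(t)+\epsilon h)-Z_0(\ell(t)-\epsilon h)\|_1\D t\le\frac{2\epsilon^2q(h)}\sigma.\]
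Divide by $\epsilon$ and let $\epsilon\downarrow0$. Fatou's lemma shows that $Z_0'(\ell(t);-h)=-Z_0'(\ell(t);h)$ for almost every $t$. Using a countable set of directions that is dense in $V^*$, and the Lipschitz continuity of $Z_0$, we find that $Z_0'(\ell(t);\cdot)$ is odd for almost every $t$.

For such $t$, let $v\in\cK(\ell(t))$. By (F2), $v=Z_0'(\ell(t);Av)$, and so $-v=Z_0'(\ell(t);-Av)\in\cK(\ell(t))$. A convex cone that is symmetric is a subspace.\qedhere
\end{steps}
\end{proof}

\subsection{Differentiability of the control-to-state map}
We return to the random setting and abbreviate $R_\tau(u;h):=R_\tau(\ell+Bu;Bh)$.
\begin{thrm}\label{thm:diff}
Let $u\in U$ and $\tau\ge0$.
\begin{enumerate}
\item Almost surely, $\cK(u)$ is a linear subspace.
\item $T_\tau\colon U\to L^2(\Omega;V)$ is Fr\'echet differentiable at $u$, with $T_\tau'(u)h=Z_\tau'(\ell+Bu)Bh$. In particular, this holds for $S=T_0$.
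\item For every $h\in U$, the remainder $R_\tau(u;h)=T_\tau(u)+T_\tau'(u)h-T_\tau(u+h)$ is nonnegative, and
\begin{equation}\label{eq:rem}
\E\|R_\tau(u;h)\|_1\le\tfrac12(Qh,h).
\end{equation}
\item $T_\tau'\colon U\to\mathcal L(U,L^1(\Omega\times D))$ is Lipschitz with constant $3\|Q\|$.
\end{enumerate}
\end{thrm}
\begin{proof}
Directional derivatives are limits of difference quotients, so they are measurable. By step 5 above, the event in (i) is determined by countably many of them. For fixed $\omega_0$, the path $t\mapsto\ell(\omega_0,t)+B(\omega_0)u$ is $\sigma(\omega_0)$-increasing, and $B(\omega_0)h$ does not depend on $t$. Theorem \ref{thm:avg} and Fubini's theorem now give (i) and \eqref{eq:rem}. By (i), (F1) and (F2), the map $h\mapsto Z_\tau'(\ell+Bu;Bh)$ is a.s.\ linear.

For (ii), let $s_n\downarrow0$ and $\|k_n\|=1$. Along a subsequence, $k_n\rightharpoonup k$. Lipschitz continuity gives
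\[s_n^{-1}\|R_\tau(u;s_nk_n)\|_V\le2C_a^{-1}\|B(k_n-k)\|_{V^*}+s_n^{-1}\|R_\tau(u;s_nk)\|_V\to0\quad\text{a.s.}\]
The left-hand side is bounded by $2C_c/C_a$, so it tends to zero in $L^2(\Omega)$.

For (iv), we use the identity
\[(T_\tau'(u)-T_\tau'(u+k))h=R_\tau(u;k+h)-R_\tau(u;k)-R_\tau(u+k;h).\]
When $\|h\|=\|k\|$, \eqref{eq:rem} bounds the norm of the right-hand side by $3\|Q\|\,\|k\|\,\|h\|$.
\end{proof}

Define the \emph{adjoint state} $p_\tau(u):=Z_\tau'(\ell+Bu)^*J_y(T_\tau(u),\cdot)$. For $\tau>0$ it solves the penalised adjoint equation. For $\tau=0$ it is, almost surely, the unique solution of
\begin{equation}\label{eq:adj}
p\in\cK(u),\qquad\ip{A^*p-J_y(S(u),\cdot)}v=0\quad\forall v\in\cK(u).
\end{equation}
It is weakly, and hence strongly, measurable, and $\|p_\tau\|_V\le C_a^{-1}\|J_y\|_{V^*}$. So $p_\tau(u)\in L^2(\Omega;V)$. By dominated convergence, $X_\tau\colon U\to L^1(\Omega)$ is G\^ateaux differentiable with $X_\tau'(u)h=\ip{Bh}{p_\tau(u)}$.

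\section{Stationarity conditions and convexity}\label{sec:stat}
\subsection{Strong stationarity}
A control $u\in U_{ad}$ is \emph{B-stationary} (Bouligand stationary) if $F'(u;w-u)\ge0$ for all $w\in U_{ad}$. Every local minimiser has this property. With $y=S(u)$, we call $u$ \emph{strongly stationary} if there exist $p\in L^2(\Omega;V)$, $\lambda\in L^2(\Omega;V^*)$ and $\pi\in L^\infty(\Omega)$ such that
\begin{subequations}\label{eq:SS}
\begin{align}
A^*p+\lambda&=J_y(y,\cdot)&&\text{a.s.},\label{eq:SS1}\\
p\in\cK(u),\qquad\ip\lambda v&\ge0\quad\forall v\in\cK(u)&&\text{a.s.},\label{eq:SS2}\\
\pi&\in\partial\cR[\cJ(y)],\label{eq:SS3}\\
\E[\pi\ip{B(w-u)}p]+\varrho'(u)(w-u)&\ge0&&\forall w\in U_{ad}.\label{eq:SS4}
\end{align}
\end{subequations}
Conditions \eqref{eq:SS1}--\eqref{eq:SS2} are those of Mignot and Puel, imposed in each scenario.

\begin{thrm}[Strong stationarity]\label{thm:stat}
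A control $u\in U_{ad}$ is B-stationary if and only if it is strongly stationary. The pair $(p,\lambda)$ is unique, and with $\zeta=f+Bu-Ay$ it satisfies
\begin{equation}\label{eq:signs}
\ip\zeta{p^+}=\ip\zeta{p^-}=\ip\lambda p=\ip\lambda{y-\psi}=0\quad\text{a.s.}
\end{equation}
\end{thrm}
\begin{proof}
Since $\cK(u)$ is a.s.\ a subspace, \eqref{eq:SS1}--\eqref{eq:SS2} say exactly that $p=p_0(u)$ and $\lambda=J_y-A^*p$. In particular, $\lambda$ vanishes on $\cK(u)$.

As $\cR$ is locally Lipschitz, $F'(u;\cdot)$ coincides with the directional derivative at $0$ of the continuous convex function
\[h\mapsto\cR[X_0(u)+\ip{Bh}p]+\varrho'(u)h.\]
So $u$ is B-stationary if and only if $0$ minimises this function on $U_{ad}-u$. By the sum and chain rules of convex analysis, this is equivalent to \eqref{eq:SS3}--\eqref{eq:SS4}.

Both $p$ and $y-\psi$ belong to $\cK(u)$, which gives the last two equalities in \eqref{eq:signs}. The cone $\mathcal T$ in (F2) contains all nonpositive functions and is stable under $v\mapsto v^+$. From $\pm p\in\mathcal T$ we therefore get $\pm p^+,\pm p^-\in\mathcal T$. Since $\zeta\le0$ on $\mathcal T$, the first two equalities follow.
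\end{proof}

\subsection{Convexity up to finite rank}
\begin{ass}\label{ass:convex}
$J(\cdot,\omega)$ is convex and $J_y(y,\omega)\le M\one$ for all $y$, with a constant $M\ge0$. The risk measure $\cR$ is monotone and $\Lambda$-Lipschitz on $L^1(\Omega)$. The control cost is $\varrho(u)=\frac\nu2\|u-u_d\|^2$ with $\nu>0$.
\end{ass}
For $\cR=\mathrm{CVaR}_\beta$ we have $\Lambda=1/(1-\beta)$. The tracking functional is covered when it is written as
\[J(y)=\tfrac12\|y-y_d\|_H^2-\tfrac12\|(y-\psi)^+\|_H^2.\]
The second term vanishes on feasible states, so it does not change $F$. Then $J_y=\min(y,\psi)-y_d$, and we can take $M=\operatorname{ess\,sup}(\psi-y_d)^+$ provided this is finite. We put
\[\Theta:=\Lambda MQ-\nu\,\mathrm{Id}.\]

\begin{thrm}\label{thm:convex}
Let Assumption \ref{ass:convex} hold.
\begin{enumerate}
\item The function $u\mapsto F(u)+\frac12(\Theta u,u)$ is convex on $U$.
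\item A control $u\in U_{ad}$ is strongly stationary if and only if $F(w)\ge F(u)-\frac12(\Theta(w-u),w-u)$ for all $w\in U_{ad}$.
\item If $\nu>\Lambda M\|Q\|$, then $F$ is strongly convex, and its global minimiser on $U_{ad}$ is the only B-stationary point.
\item In case \textup{(Sym)}, the positive part $\Theta_+$ of $\Theta$ has finite rank $N$.
\end{enumerate}
\end{thrm}
\begin{proof}
Convexity of $J$, together with $R_\tau\ge0$ and $J_y\le M\one$, gives for every $\tau\ge0$
\begin{equation}\label{eq:loss}
\begin{aligned}
X_\tau(u+h)&\ge X_\tau(u)+\ip{J_y(T_\tau(u),\cdot)}{T_\tau'(u)h-R_\tau(u;h)}\\
&\ge X_\tau(u)+\ip{Bh}{p_\tau(u)}-M\|R_\tau(u;h)\|_1\qquad\text{a.s.}
\end{aligned}
\end{equation}
Every $\pi\in\partial\cR[X_0(u)]$ satisfies $0\le\pi\le\Lambda$. We multiply \eqref{eq:loss} for $\tau=0$ by $\pi$, take expectations and use \eqref{eq:rem}. This gives
\[F(u+h)\ge F(u)+(g,h)-\tfrac12(\Theta h,h),\qquad g=\E[\pi B^*p_0(u)]+\nu(u-u_d).\]
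So the function in (i) has an affine support at every point, and is convex. The same inequality and \eqref{eq:SS4} give one direction of (ii). Conversely, the condition in (ii) implies B-stationarity, and Theorem \ref{thm:stat} applies. Item (iii) follows from (i), and (iv) follows from the compactness of $Q$.
\end{proof}

To make $N$ explicit, let $V=H^1_0(D)$ and $A=-\nabla\cdot(a\nabla)$ with a random coefficient $a\ge a_0>0$. Let $U=H$ and let $B$ be the embedding. Then $Q\le a_0^{-1}\E[1/\sigma](-\Delta)^{-1}$. By the min--max principle and the Li--Yau bound \cite{LY},
\[
N\le\#\{j:\lambda_j<\lambda_*\}\le C_d|D|\,\lambda_*^{d/2},\qquad\lambda_*:=\frac{\Lambda M\,\E[1/\sigma]}{a_0\nu},
\]
where $\lambda_j$ are the Dirichlet eigenvalues of $-\Delta$. The problem is strongly convex as soon as $\lambda_*<\lambda_1$.

\section{Stochastic approximation}\label{sec:alg}
\subsection{Problem formulation}
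The following assumption is in force throughout this section.
\begin{ass}\label{ass:oce}
Assumption \ref{ass:convex} holds, $U_{ad}$ is bounded, and
\[\cR[X]=\inf_{s\in\R}\{s+\E\chi(X-s)\}\]
with $\chi$ convex, nondecreasing and $\Lambda$-Lipschitz. There is a compact interval $I$ in which the infimum is attained for all $X=X_0(u)$, $u\in U_{ad}$.
\end{ass}
This covers the expectation, CVaR and the smoothed CVaR used in \cite{AGHS}. For CVaR, the interval exists because the quantiles of $X_0(u)$ are uniformly bounded.

Let $W=U_{ad}\times I$. For $x=(u,s)\in W$ and $\tau\in[0,1]$, define the random variables
\[
\phi_\tau(x):=s+\chi(X_\tau(u)-s)+\varrho(u),\qquad G_\tau(x):=\big(\pi B^*p_\tau(u)+\nu(u-u_d),\ 1-\pi\big),
\]
where $\pi\in[0,\Lambda]$ is the right derivative of $\chi$ at $X_\tau(u)-s$. One sample of $G_\tau(x)$ costs one state solve and one adjoint solve. We set $G_0(x)=0$ on the null set where strict complementarity fails. As in the proof of Theorem \ref{thm:diff}, $G_\tau$ is jointly measurable in $(x,\omega)$.

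Put $\Phi_\tau=\E\phi_\tau$ and $\Phi=\Phi_0$, so that $F(u)=\min_{s\in I}\Phi(u,s)$ on $U_{ad}$. For $x'=(u+h,s')$, \eqref{eq:loss} and then \eqref{eq:rem} give
\begin{align}
\phi_\tau(x')&\ge\phi_\tau(x)+(G_\tau(x),x'-x)+\tfrac\nu2\|h\|^2-\Lambda M\|R_\tau(u;h)\|_1\quad\text{a.s.},\label{eq:sub1}\\
\Phi_\tau(x')&\ge\Phi_\tau(x)+(\E G_\tau(x),x'-x)-\tfrac12(\Theta h,h).\label{eq:sub2}
\end{align}
For $\tau>0$, the exceptional set in \eqref{eq:sub1} does not depend on $x$, $x'$ or $\tau$.

By (F1) and the growth of $J_y$, there is $\Gamma\in L^2(\Omega)$ that bounds both $\|G_\tau\|$ and the Lipschitz constant of $\phi_\tau$ on $W$, for all $\tau$. We put $\gamma^2=\E\Gamma^2$. Since $B$ is compact, $(u,\tau)\mapsto T_\tau(u)(\omega)$ is a.s.\ continuous when $u$ ranges over a bounded set with the weak topology. By compactness and dominated convergence, the penalisation error satisfies
\[\eta(\tau):=\sup_W|\Phi_\tau-\Phi|\to0\quad\text{as }\tau\downarrow0,\qquad\eta(0)=0.\]

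We measure stationarity through the Moreau envelope, as in \cite{DD}. Fix $\kappa>0$ with $\kappa\ge\Lambda M\|Q\|$, and put
\[e(x):=\min_{x'\in W}\{\Phi(x')+\kappa\|x'-x\|^2\},\qquad r(x):=\|x-\hat x\|,\]
where $\hat x$ is the minimiser. By \eqref{eq:sub2}, the function being minimised is $\kappa$-strongly convex. Hence $x\mapsto\hat x$ is $2$-Lipschitz, $r$ is $3$-Lipschitz, and
\begin{equation}\label{eq:prox}
\Phi(x)\ge\Phi(\hat x)+\tfrac32\kappa\,r(x)^2\qquad\forall x\in W.
\end{equation}

\begin{lmm}\label{lem:cluster}
If $x_k=(u_k,s_k)\in W$ and $r(x_k)\to0$, then $(u_k)$ is relatively compact in $U$ and each of its cluster points is strongly stationary.
\end{lmm}
\begin{proof}
Pass to a subsequence with $u_k\rightharpoonup u$ and $s_k\to s$. Then also $\hat u_k\rightharpoonup u$. The function $\Phi-\varrho$ is Lipschitz in $u$ with respect to the seminorm $|h|_B=(\E\|Bh\|_{V^*}^2)^{1/2}$, and $|u-\hat u_k|_B\to0$. Minimality of $\hat x_k$ in the direction $(u-\hat u_k,0)$ gives
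\[0\le C|u-\hat u_k|_B+\nu(\hat u_k-u_d,u-\hat u_k)+2\kappa(\hat u_k-u_k,u-\hat u_k).\]
Therefore $\nu\|u-\hat u_k\|^2\le\nu(u-u_d,u-\hat u_k)+o(1)\to0$. So $x_k\to x=(u,s)$ and $r(x)=0$.

It follows that $\Phi$ has no feasible descent direction at $x$. By \eqref{eq:sub2}, the function $(w,s')\mapsto\Phi(w,s')+\frac\kappa2\|w-u\|^2$ is convex, so it is minimised over $W$ at $x$. Minimising over $s'$ gives $F(w)+\frac\kappa2\|w-u\|^2\ge F(u)$ on $U_{ad}$. Thus $u$ is B-stationary, and Theorem \ref{thm:stat} applies.
\end{proof}

\subsection{Penalised sample average approximations}
Let $\omega^1,\omega^2,\dots$ be independent scenarios with law $\pP$, and let $\E_n$ denote the average over the first $n$. The method of \cite{AGHS} looks for approximately stationary points of $\E_n\phi_\tau$ while $\tau$ decreases. The next theorem justifies this strategy for any inner solver that reaches a given tolerance.

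\begin{thrm}\label{thm:saa}
There are random variables $\delta_n$ with $\delta_n\to0$ a.s.\ such that the following holds. If $\tau\in(0,1]$ and $x\in W$ satisfies $(\E_nG_\tau(x),x'-x)\ge-\epsilon$ for all $x'\in W$, then
\[\tfrac\kappa2\,r(x)^2\le\epsilon+2\eta(\tau)+6\delta_n .\]
In particular, Lemma \ref{lem:cluster} applies a.s.\ to such points when $n\to\infty$, $\tau\to0$ and $\epsilon\to0$ at any relative speeds.
\end{thrm}
\begin{proof}
Consider the two families of random variables $\phi_\tau(u,s)-\varrho(u)$ and $\Lambda M\int_DT_\tau(u)\D x$. They are indexed by $(u,s,\tau)\in(2U_{ad}-U_{ad})\times I\times[0,1]$, which is compact and metrisable when $U$ carries the weak topology. They depend continuously on the index and have an integrable envelope. Let $\delta_n$ be the supremum of $|\E_n-\E|$ over both families. Then $\delta_n\to0$ a.s.\ by the uniform law of large numbers \cite[Example 19.8]{vdV}.

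Since remainders are nonnegative, we can bound them by values of $T_\tau$ alone:
\[0\le R_\tau(u;h)\le R_\tau(u;h)+R_\tau(u;-h)=2T_\tau(u)-T_\tau(u+h)-T_\tau(u-h).\]
If $u,u+h\in U_{ad}$, then \eqref{eq:rem} gives $\Lambda M\,\E_n\|R_\tau(u;h)\|_1\le\kappa\|h\|^2+4\delta_n$. Averaging \eqref{eq:sub1} over the sample with $x'=\hat x$, we find
\[\Phi(\hat x)\ge\Phi(x)-\epsilon-2\eta(\tau)-6\delta_n-\kappa r(x)^2.\]
Adding this to \eqref{eq:prox} proves the claim.
\end{proof}

\subsection{Path-following stochastic approximation}
Let $\Pi$ be the projection onto $W$. Given $x_1\in W$ and deterministic parameters $\alpha_k>0$ and $\tau_k\in[0,1]$, consider the iteration
\begin{equation}\label{eq:sgd}
x_{k+1}=\Pi\big(x_k-\alpha_kG_{\tau_k}(x_k)(\omega^k)\big).
\end{equation}
The choice $\tau_k=0$ is allowed. Since $\omega^k$ is independent of $x_k$, Theorem \ref{thm:diff} shows that the method then a.s.\ never meets a scenario without strict complementarity.

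\begin{thrm}\label{thm:sgd}
For every $K$,
\begin{equation}\label{eq:rate}
2\kappa^2\sum_{k=1}^K\alpha_k\E[r(x_k)^2]\le\Phi(x_1)-\min_W\Phi+\kappa\sum_{k=1}^K\big(\gamma^2\alpha_k^2+4\alpha_k\eta(\tau_k)\big).
\end{equation}
If $\sum\alpha_k=\infty$ and $\sum(\alpha_k^2+\alpha_k\eta(\tau_k))<\infty$, then $r(x_k)\to0$ a.s. Hence $(u_k)$ is a.s.\ relatively compact and all its cluster points are strongly stationary.
\end{thrm}
With $\alpha_k=K^{-1/2}$ and $\eta(\tau_k)\le K^{-1/2}$, a uniformly chosen iterate has expected residual $O(K^{-1/4})$. No constant in \eqref{eq:rate} deteriorates as $\tau\downarrow0$.
\begin{proof}
Write $G_k$ for the sampled direction and $r_k=r(x_k)$. Since $\Pi$ is nonexpansive,
\[e(x_{k+1})\le\Phi(\hat x_k)+\kappa\|\hat x_k-x_k+\alpha_kG_k\|^2\le e(x_k)+2\kappa\alpha_k(G_k,\hat x_k-x_k)+\kappa\alpha_k^2\Gamma(\omega^k)^2.\]
By \eqref{eq:sub2} and \eqref{eq:prox}, the conditional expectation of $(G_k,\hat x_k-x_k)$ given the past is at most
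\[\Phi(\hat x_k)-\Phi(x_k)+\tfrac\kappa2r_k^2+2\eta(\tau_k)\le-\kappa r_k^2+2\eta(\tau_k).\]
Taking expectations and summing gives \eqref{eq:rate}.

Under the summability conditions, $\sum\alpha_kr_k^2<\infty$ a.s., so $\liminf r_k=0$. Moreover, the martingale series $\sum\alpha_k(\Gamma(\omega^k)-\E\Gamma)$ converges a.s. Suppose that $\limsup r_k>2\delta>0$. Then there are infinitely many disjoint index blocks $[m,n)$ with $r_m>2\delta$, $r_n<\delta$, and $r_k\ge\delta$ on the block. The sums of $\alpha_k$ over these blocks tend to zero, and hence so do the sums of $\alpha_k\Gamma(\omega^k)$. This contradicts
\[\delta<r_m-r_n\le3\sum_{k=m}^{n-1}\alpha_k\Gamma(\omega^k).\qedhere\]
\end{proof}

\subsection{Global minimisation}
\begin{thrm}[Global minimisation in polynomial time]\label{thm:global}
Assume case \textup{(Sym)}, and let $N$ be the rank of $\Theta_+$. For every $\varepsilon\in(0,1/2)$, the method described below returns $\bar u\in U_{ad}$ with
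\[\E F(\bar u)\le\min_{U_{ad}}F+\varepsilon.\]
It draws $O(\varepsilon^{-2}\log(1/\varepsilon))$ scenarios and uses $O(\varepsilon^{-2-N/2}\log(1/\varepsilon))$ obstacle solves, adjoint solves and projections.
\end{thrm}
The method needs $\Theta_+$. One may replace $Q$ throughout by any known compact upper bound, such as the multiple of $(-\Delta)^{-1}$ given after Theorem \ref{thm:convex}. Gridding the nonconvex directions is the device of Vavasis \cite{Vav} for indefinite quadratic programs.
\begin{proof}
Let $d_W$ be the diameter of $W$, and let $x^*=(u^*,s^*)$ minimise $\Phi$ on $W$. It exists because $\Phi$ is weakly lower semicontinuous.
\begin{steps}
\item \emph{Convex subproblems.} Let $P=\Theta_+^{1/2}$. The set $P(U_{ad})$ lies in a ball of the $N$-dimensional range of $P$. Choose a $\sqrt\varepsilon$-net $\mathcal Z$ of this ball with $|\mathcal Z|=O(\varepsilon^{-N/2})$, and put
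\[\Phi^z(x):=\Phi(x)+\tfrac12\|Pu-z\|^2,\qquad z\in\mathcal Z.\]
By \eqref{eq:sub2} and $P^2\ge\Theta$, each $\Phi^z$ is convex, and $G_0(x)+(P(Pu-z),0)$ is an unbiased stochastic subgradient. Its second moment is bounded by a constant $\gamma_1^2$ that is independent of $z$ and $\varepsilon$.

\item \emph{Solving the subproblems.} For each $z$, perform $K$ projected stochastic subgradient steps with step size $d_W/(\gamma_1\sqrt K)$, and let $x^z$ be the average of the iterates. The same $K$ scenarios may be used for all $z$. The standard estimate \cite[Section 2.2]{NJLS} gives $\E\Phi^z(x^z)\le\min_W\Phi^z+d_W\gamma_1/\sqrt K$. For a net point $z^*$ within $\sqrt\varepsilon$ of $Pu^*$, it follows that
\[\E\Phi(x^{z^*})\le\Phi(x^*)+\varepsilon/2+d_W\gamma_1/\sqrt K .\]

\item \emph{Selection.} Draw $m$ new scenarios, and let $\bar x=(\bar u,\bar s)$ be a candidate $x^z$ with the smallest value of $\E_m\phi_0$. We have $|\phi_0(x^z)-\phi_0(x_1)|\le d_W\Gamma$. Conditionally on the candidates, symmetrisation and the maximal inequality for Rademacher sums give
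\[\E\max_{z\in\mathcal Z}\big|(\E_m-\E)(\phi_0(x^z)-\phi_0(x_1))\big|\le2d_W\gamma\sqrt{2\log(2|\mathcal Z|)/m}.\]
Therefore
\[\E F(\bar u)\le\E\Phi(\bar x)\le\min_{U_{ad}}F+\frac\varepsilon2+\frac{d_W\gamma_1}{\sqrt K}+4d_W\gamma\sqrt{\frac{2\log(2|\mathcal Z|)}m}.\]
The last two terms are at most $\varepsilon/4$ each for suitable $K=O(\varepsilon^{-2})$ and $m=O(\varepsilon^{-2}\log(1/\varepsilon))$. The total work is $|\mathcal Z|(K+m)$.\qedhere
\end{steps}
\end{proof}

\section{Sharpness}\label{sec:sharp}
In this section $V=H^1_0(D)$, $U=H$, $B$ is the embedding, $\psi=0$, $J(y)=\int_Dy\D x$ and $\cR=\E$. Thus $M=\Lambda=1$.

\begin{xmpl}[An exactly solvable problem]\label{ex:exact}\normalfont
Let $A=-\Delta$ and $f(t)=\sigma(t-\frac12)\one$ with constant $\sigma$, so that $Q=\sigma^{-1}A^{-1}$. The function $\mathcal E(\ell)=\max_{z\le0}\{\ip\ell z-\frac12\ip{Az}z\}$ has derivative $Z_0$. It vanishes for $\ell\ge0$ and equals $\frac12\ip\ell{A^{-1}\ell}$ for $\ell\le0$. Hence, if $|u|\le\sigma/2$ a.e.,
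\[
\E\int_DS(u)\D x=\frac{\mathcal E(u+\frac\sigma2\one)-\mathcal E(u-\frac\sigma2\one)}\sigma=-\frac1{2\sigma}\ip{u-\tfrac\sigma2\one}{A^{-1}(u-\tfrac\sigma2\one)}.
\]
So \eqref{eq:avgSym} and \eqref{eq:rem} are equalities for $\tau=0$ when $|u|,|u+h|\le\sigma/2$. With $u_d=(2\nu)^{-1}A^{-1}\one$, we get
\begin{equation}\label{eq:exact}
F(u)=F(0)-\tfrac12(\Theta u,u)\qquad\text{if }|u|\le\sigma/2.
\end{equation}
Since Dirichlet eigenfunctions are bounded, neither the threshold nor the rank in Theorem \ref{thm:convex} can be improved. Here $N=\#\{j:\lambda_j<1/(\sigma\nu)\}$.
\end{xmpl}

The next result uses a hidden perturbation of a ball, in the style of \cite{NY}.
\begin{prpstn}\label{prop:lower}
In Example \ref{ex:exact}, let $N\ge2$. Consider a randomised method that knows $F$ but accesses $U_{ad}$ only through at most $k$ projections. Suppose that, for every non-empty closed convex $U_{ad}\subset\{|u|\le\sigma/2\}$, it returns a point of $U_{ad}$ with expected optimality gap at most $\varepsilon$. Then $k\ge c\,\varepsilon^{-(N-1)/2}$ for all small $\varepsilon$, with $c>0$ independent of $\varepsilon$.
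\end{prpstn}
\begin{proof}
Equip the range $E$ of $\Theta_+$ with the inner product $(u,w)_*=(\Theta u,w)$. Let $C_0\subset E$ be the ball of radius $b$ about $0$, with $b$ so small that $2C_0\subset\{|u|\le\sigma/2\}$. Put $\delta=2\varepsilon/b^2\le1$. For $a$ on the boundary sphere of $C_0$, let $C_a$ be the convex hull of $C_0$ and $(1+\delta)a$. By \eqref{eq:exact}, every point of $C_0$ has gap at least $\delta b^2=2\varepsilon$ in the problem with $U_{ad}=C_a$.

Let $w_0$ be the projection in $U$ of a point $w$ onto $C_0$. On $E$, the functional $(w-w_0,\cdot)$ is a nonnegative multiple of $(w_0,\cdot)_*$, and it vanishes unless $w_0$ lies on the sphere. So $w_0$ is also the projection onto $C_a$, unless $w_0$ lies on the sphere and $(w_0,a)_*>b^2/(1+\delta)$. For uniformly distributed $a$, this event has probability at most $c_N\delta^{(N-1)/2}$.

Run the method with $C_0$, and regard its output as one further query. The $k+1$ queries are independent of $a$. With probability at least $1-(k+1)c_N\delta^{(N-1)/2}$, the run with $C_a$ is identical and ends in $C_0$. By the assumed accuracy, this probability is at most $1/2$, which gives the claim.
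\end{proof}

\begin{xmpl}[The role of the noise hypothesis]\label{ex:necessary}\normalfont\leavevmode
\begin{enumerate}
\item Let $f=\xi\one$, with $\xi$ independent of $A$. Then $S(s\one)=\min(\xi+s,0)A^{-1}\one$. Hence $\E\int_DS(s\one)\D x$ is a positive multiple of $\E\min(\xi+s,0)$. This function of $s$ has a Lipschitz derivative if and only if $\xi$ has a bounded density.
\item Take $\xi=0$ in (i). Then $F$ has a concave kink at $0$, whatever the law of $A$ and however large $\nu$ is. Random coefficients alone do not regularise the problem.
\item Let $f\ge0$ take values in $H$ and vanish on a fixed non-empty open set. Then $S(0)=0$. The cone $\cK(0)$ contains a nonzero $v\le0$ supported in that set, but it does not contain $-v$. Noise on only part of the domain therefore need not give strict complementarity.
\end{enumerate}
\end{xmpl}

\section{Conclusion}\label{sec:concl}
One monotone random parameter in the load makes the control-to-state map of the obstacle problem differentiable, with a sharp bound on its curvature that does not depend on the penalisation. Under this hypothesis, first-order optimality is described exactly by strong stationarity, sampling methods converge without further smoothing, and the symmetric problem can be solved globally at polynomial cost.

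Several questions remain. We do not know whether the nonconvexity has finite rank for nonsymmetric operators, since the form in \eqref{eq:avgGen} is not compact on $H$. Our complexity bounds count exact solves in function space, and spatial discretisation has not been analysed. It would also be natural to look for averaging inequalities for bilateral and parabolic obstacle problems, and for friction laws.

\appendix
\section{Smooth penalties}
\begin{lmm}\label{lem:smooth}
Let $A$ be admissible, and let $\beta\in C^3(\R)$ be convex and nondecreasing with $\beta'$, $\beta''$ and $\beta'''$ bounded. Then the solution map $Z\colon V^*\to V$ of $Az+\beta(z)=\ell$ is of class $C^2$ and satisfies \eqref{eq:second}. For each $\tau>0$, the map $Z_\tau$ is a uniform limit of such maps.
\end{lmm}
\begin{proof}
Taylor's formula gives
\[\|\beta(z+v)-\beta(z)-\beta'(z)v-\tfrac12\beta''(z)v^2\|_{L^{4/3}}\le C\|v\|_{L^4}^3,\]
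and H\"older's inequality gives
\[\|(\beta''(z_1)-\beta''(z_2))vw\|_{L^{4/3}}\le C\|z_1-z_2\|_{L^4}\|v\|_{L^4}\|w\|_{L^4}.\]
Since $V\hookrightarrow L^4(D)$, the map $z\mapsto Az+\beta(z)$ is of class $C^2$ from $V$ to $V^*$. It is Lipschitz and strongly monotone, hence bijective, and its derivative $A+\beta'(z)$ is invertible. The inverse function theorem gives the regularity of $Z$, and differentiating the equation twice gives \eqref{eq:second}.

The mollifications $\beta_n$ of $\tau^{-1}m_\tau$ satisfy the hypotheses and converge to it uniformly on $\R$. By monotonicity, the corresponding solution maps differ from $Z_\tau$ by at most $C\|\beta_n-\tau^{-1}m_\tau\|_\infty$ in $V$.
\end{proof}

\end{document}
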